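\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

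\begin{document}

\title[A short proof for orthogonally invariant spin glasses]{A short proof of the replica-symmetric formula for Ising spin glasses with orthogonally invariant couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Wu showed that, at sufficiently high temperature, the free energy of an Ising spin glass with orthogonally invariant couplings and an external field converges to a replica-symmetric formula. We give a short, self-contained proof, valid whenever the inverse temperature times the width of the limiting spectrum is less than one. One integration by parts on the orthogonal group expresses the mean energy through the mean overlap. This yields an approximate Hamilton--Jacobi equation for the free energy, which we integrate along a single characteristic using Gr\"onwall's inequality. The argument needs no message passing or dynamics, no spherical integrals or large deviations, and no cavity computation.
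\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Gibbs measure on $\{+1,-1\}^n$ defined by
\begin{equation}\label{eq:model}
P(\sigma)=\frac1Z\exp\Big(\frac\beta2\sigma^\top J\sigma+h^\top\sigma\Big),
\qquad
Z=\sum_{\sigma\in\{+1,-1\}^n}\exp\Big(\frac\beta2\sigma^\top J\sigma+h^\top\sigma\Big).
\end{equation}
The inverse temperature $\beta>0$ and the external field $h\in\R^n$ are deterministic. The couplings matrix $J$ is symmetric, with prescribed eigenvalues and uniformly random eigenvectors.

A semicircular spectrum corresponds to the Sherrington--Kirkpatrick (S-K) model \cite{SK}, whose high-temperature phase can be analyzed by Gaussian interpolation and the cavity method \cite{Guerra,GT,Talagrand}. For other spectra the entries of $J$ are dependent, and these tools do not apply directly. Replica predictions for the free energy in this setting were obtained in \cite{MPR,CDL,OW}, and Bhattacharya and Sen \cite{BS} confirmed them at high temperature for $h=0$.

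The case $h\neq0$ was settled for small $\beta$ by Fan and Wu \cite{FW}. Following Bolthausen \cite{Bolthausen}, they computed two moments of $Z$ conditionally on the iterates of an Approximate Message Passing algorithm. This requires the state evolution of the algorithm, asymptotics of spherical integrals of ranks one and two, and the solution of two variational problems of growing dimension. Two further approaches have appeared recently. Fan, Misiakiewicz, Wang and Wen \cite{FMWW} proved the formula for a constant field when $\beta\|J\|<1/2$, by deriving a dynamical mean-field limit for Langevin dynamics and analyzing it at large times. A preprint of OpenAI \cite{OAI} gives a variational formula at all temperatures, for spectra without outliers. Its proof combines Haar rotation identities with the Ghirlanda--Guerra identities, ultrametricity, Ruelle cascades and a cavity computation.

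Our purpose is to show that the theorem of \cite{FW} has an elementary proof. Apart from calculus, we use only three textbook concentration inequalities, which are recalled in Section \ref{sec:conc}. We state the result next, and describe the argument and the sources of its ingredients in Section \ref{sec:overview}.

\subsection{Model and main result}

Write $\mu_{D,n}$ and $\mu_{H,n}$ for the empirical distributions of the eigenvalues of $J$ and of the entries of $h$.

\begin{assumption}\label{assump:main}
We have $J=O^\top DO$, where:
\begin{enumerate}[(a)]
\item $O$ is Haar-distributed on the group of $n\times n$ orthogonal matrices.
\item $D=\diag(d_1,\ldots,d_n)$ is deterministic, and $\mu_{D,n}$ converges weakly to a compactly supported law $\mu_D$. The extreme points of its support satisfy $d_-<d_+$, and
\[\lim_{n\to\infty}\max_i d_i=d_+,\qquad \liminf_{n\to\infty}\min_i d_i>-\infty.\]
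\item $h$ is deterministic, and $\mu_{H,n}$ converges in the Wasserstein distance $W_1$ to a law $\mu_H$ with finite first moment.
\end{enumerate}
\end{assumption}

Parts (a) and (b) are the hypotheses of \cite{FW}. In particular, eigenvalues far below $d_-$ are allowed. Part (c) is weaker than the condition in \cite{FW}, which asks for convergence of all moments.

The Cauchy transform and the R-transform of $\mu_D$ are
\[G(\lambda)=\int\frac{\mu_D(dx)}{\lambda-x}\quad(\lambda>d_+),\qquad R(z)=G^{-1}(z)-\frac1z.\]
Since $G(\lambda)\geq1/(\lambda-d_-)$, the function $R$ is defined at least for $0<z<\beta_0$, where
\[\beta_0=\frac1{d_+-d_-}.\]
Let $\sH\sim\mu_H$ and $\sG\sim\cN(0,1)$ be independent.

\begin{proposition}\label{prop:unique}
Under Assumption \ref{assump:main}, for every $\beta\in(0,\beta_0)$ exactly one $q_*\in[0,1)$ satisfies
\begin{equation}\label{eq:fixed}
q_*=\E[\tanh(\sH+\sigma_*\sG)^2],\qquad \sigma_*^2=\beta^2q_*R'(\beta(1-q_*)).
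\end{equation}
\end{proposition}

In terms of this solution, the replica-symmetric free energy is
\begin{align}
\Psi_\RS&=\E[\log2\cosh(\sH+\sigma_*\sG)]+\frac{\beta q_*}2R(\beta(1-q_*))\nonumber\\
&\qquad-\frac{\beta^2q_*(1-q_*)}2R'(\beta(1-q_*))+\frac12\int_0^{1-q_*}\beta R(\beta z)\,dz.\label{eq:RS}
\end{align}

\begin{theorem}\label{thm:main}
Under Assumption \ref{assump:main}, for every $\beta\in(0,\beta_0)$,
\[\lim_{n\to\infty}\frac1n\log Z=\Psi_\RS\quad\text{almost surely.}\]
\end{theorem}

As $\beta_0$ depends only on $\mu_D$, this contains \cite[Theorem 1.3]{FW}. The range of $\beta$ also includes that of \cite{FMWW}, but we do not claim that it is the whole replica-symmetric phase. The proof gives a finite-$n$ error bound as well; see Lemma \ref{lem:main}.

\subsection{Overview of the proof}\label{sec:overview}

We replace $\beta$ by a parameter $t\in[0,\beta]$ and add to $h$ an independent Gaussian field of variance $s$. Let $F(t,s)$ be the mean free energy of this model and $q(t,s)$ its mean overlap. The spins are independent at $t=0$, we wish to compute $F(\beta,0)$, and Gaussian integration by parts gives $\partial_sF=(1-q)/2$. There are three steps.

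First, for $\beta<\beta_0$ the Gibbs measure satisfies a variance bound that holds for every realization of the disorder. Hence all overlaps concentrate (Section \ref{sec:prelim}). This bound and its proof follow Bauerschmidt and Bodineau \cite{BB}, whose work is also used in \cite{FMWW}.

Second, invariance of the law of $J$ under infinitesimal rotations gives two Ward (or Schwinger--Dyson) identities. Once the overlaps concentrate, these identities determine the mean energy $\partial_tF$ as an explicit function of $t$ and $q$ (Section \ref{sec:energy}). Rotation identities are used to express the energy through the overlap in \cite{OAI}, where the model is also enriched by Gaussian fields. That is the closest earlier argument, and our calculation can be seen as its finite-$n$, replica-symmetric counterpart. The limiting energy formula also appears in \cite{FMWW}.

Third, the formulas for $\partial_tF$ and $\partial_sF$ form an approximate Hamilton--Jacobi equation, which we integrate along one characteristic (Section \ref{sec:HJ}). For the S-K model this point of view is due to Guerra \cite{Guerra}; see also \cite{GT,DM}. In our setting the equation holds with a uniformly small two-sided error, and $\partial_s^2F$ is bounded. A single application of Gr\"onwall's inequality then shows that $q$ stays near $q_*$ along the characteristic. This gives the upper bound, the lower bound and the uniqueness of $q_*$ at once, and Section \ref{sec:proof} collects the conclusions.

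\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $[A,B]=AB-BA$. For a measure $\nu$ we set $\nu(f)=\int f\,d\nu$, and we abbreviate $\mu=\mu_D$. After the normalization of Section \ref{sec:scale}, $C$ denotes a constant that depends only on $\beta$ and may change from line to line, and $\cO(a)$ denotes a quantity bounded in absolute value by $Ca$.

\section{Preliminaries}\label{sec:prelim}

Propositions \ref{prop:trunc}, \ref{prop:R} and \ref{prop:var} below are proved in Appendix \ref{app:aux}.

\subsection{Rescaling and truncation}\label{sec:scale}

Replacing $J$ by $J+cI$ changes $R$ to $R+c$, leaves \eqref{eq:fixed} unchanged, and adds $\beta c/2$ to both $n^{-1}\log Z$ and $\Psi_\RS$. Replacing $(J,\beta)$ by $(J/c,c\beta)$ with $c>0$ changes neither $Z$ nor the function $z\mapsto\beta R(\beta z)$. We therefore assume from now on that
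\[d_-=0,\qquad d_+=1,\qquad 0<\beta<1.\]
Eigenvalues outside $[0,1]$ do not affect the limit.

\begin{proposition}\label{prop:trunc}
Write $\cF(D)=n^{-1}\E\log Z$, and let $\hat D$ be the diagonal matrix with entries $\hat d_i=\min(\max(d_i,0),1)$. Under Assumption \ref{assump:main}, $\cF(D)-\cF(\hat D)\to0$.
\end{proposition}

Accordingly, through the end of Section \ref{sec:HJ} we fix $n\geq3$ and assume only that $\mu_D$ is supported in $[0,1]$ and that
\begin{equation}\label{eq:standing}
0\preceq D\preceq I,\qquad \eps:=\frac1n+W_1(\mu_{D,n},\mu_D)+W_1(\mu_{H,n},\mu_H)\leq1.
\end{equation}

\subsection{The R-transform}

\begin{proposition}\label{prop:R}
The function $R$ extends to a smooth map $[0,\beta]\to[0,1]$ whose first three derivatives are bounded by $C$, and $z^2R'(z)$ is nondecreasing on $[0,\beta]$. For $z\in[0,\beta]$, define functions of $x\in[0,1]$ by
\begin{equation}\label{eq:yk}
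y(x)=x-R(z),\qquad k(x)=\frac1{1-zy(x)}.
\end{equation}
Then $|y|\leq1$, $\frac12\leq k\leq\frac1{1-\beta}$, and
\begin{equation}\label{eq:Rid}
\mu(yk)=0,\qquad \mu(k)=1,\qquad R'(z)=\frac{\mu(y^2k^2)}{\mu(k^2)}\in[0,1].
\end{equation}
\end{proposition}

\subsection{The interpolating model}

Let $g\sim\cN(0,I_n)$ be independent of $O$. For $t\in[0,\beta]$ and $s\in[0,3]$, set
\[Z_{t,s}=\sum_{\sigma\in\{+1,-1\}^n}\exp\Big(\frac t2\sigma^\top J\sigma+(h+\sqrt s\,g)^\top\sigma\Big),\qquad F(t,s)=\frac1n\E\log Z_{t,s}.\]
Here $\E$ averages over $(O,g)$, and $\langle\cdot\rangle$ will denote the average over independent replicas $\sigma^1,\sigma^2,\ldots$ from the corresponding Gibbs measure. Let $m=\langle\sigma\rangle$ and $\Sigma=\langle\sigma\sigma^\top\rangle-mm^\top$. For a function $f$ on $[0,1]$, define the overlaps
\[Q^f_{ab}=\frac1n(\sigma^a)^\top f(J)\sigma^b,\qquad Q_{ab}=\frac1n(\sigma^a)^\top\sigma^b,\qquad q(t,s)=\E\langle Q_{12}\rangle=\frac1n\E\|m\|^2\in[0,1).\]

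Changing the sign of a row of $O$ does not change $J$, so we may take $O$ to be Haar-distributed on the special orthogonal group $\SO(n)$. For an antisymmetric matrix $A$, let $\partial_A$ be the derivative at $\tau=0$ along $O\mapsto Oe^{-\tau A}$, that is, along $J\mapsto e^{\tau A}Je^{-\tau A}$. Then $\partial_Af(J)=[A,f(J)]$ and $\partial_A(\sigma^\top J\sigma)=2\sigma^\top AJ\sigma$. So for a smooth function $U$ of $O$ that also depends on $(\sigma^1,\sigma^2)$,
\begin{equation}\label{eq:dA}
\partial_A\langle U\rangle=\langle\partial_AU\rangle+t\big\langle U(\zeta_1+\zeta_2-2\zeta_3)\big\rangle,\qquad \zeta_\ell=(\sigma^\ell)^\top AJ\sigma^\ell.
\end{equation}
The last average is the Gibbs covariance of $U$ and $\zeta_1+\zeta_2$.

\subsection{Concentration of overlaps}\label{sec:conc}

The following inequalities are the only results that we quote.
\begin{enumerate}[(I)]
\item \emph{Efron--Stein} \cite[Theorem 3.1]{BLM}. A square-integrable function $X$ of finitely many independent variables satisfies $\Var X\leq\sum_i\E\Var_iX$, where $\Var_i$ is the variance over the $i$th variable alone.
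\item \emph{Brascamp--Lieb} \cite[Theorem 4.1]{BL}. Under a probability density $e^{-\psi}$ on $\R^N$ with $\nabla^2\psi\succeq cI$, $c>0$, every smooth square-integrable $X$ satisfies $\Var X\leq c^{-1}\E\|\nabla X\|^2$.
\item \emph{Concentration on $\SO(n)$} \cite[Theorem 4.4.27]{AGZ}. There is a universal $c>0$ with the following property. If $n\geq3$ and $X:\SO(n)\to\R$ is smooth with $|\partial_AX|\leq L\|A\|_{\rm F}$ for all antisymmetric $A$, then $\Prob[|X-\E X|\geq\delta]\leq2e^{-cn\delta^2/L^2}$ for all $\delta>0$. In particular, $\Var X\leq2L^2/(cn)$.
\end{enumerate}
Inequalities (I) and (II) give the following form of the bound of \cite{BB}.

\begin{proposition}\label{prop:var}
Let $\sigma\in\{+1,-1\}^N$ have law proportional to $\exp(\frac12\sigma^\top M\sigma+\theta^\top\sigma)$, where $0\preceq M\preceq\beta I$ and $\theta\in\R^N$. Then for all $v\in\R^N$ and $B\in\R^{N\times N}$,
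\[\Var(v^\top\sigma)\leq C\|v\|^2,\qquad \Var(\sigma^\top B\sigma)\leq CN\|B\|^2.\]
\end{proposition}

\begin{lemma}\label{lem:conc}
If $|f|\leq1$, then $\E\big\langle(Q^f_{ab}-\E\langle Q^f_{ab}\rangle)^2\big\rangle\leq C/n$ for all $a,b$.
\end{lemma}

\begin{proof}
We may take $a,b\in\{1,2\}$. Given $(O,g)$, Proposition \ref{prop:var} applies to the pair $(\sigma^1,\sigma^2)$, with $N=2n$ and $M=\diag(tJ,tJ)$. It bounds the Gibbs variances of $Q^f_{ab}$, $v^\top(\sigma^1+\sigma^2)$ and $\zeta_1+\zeta_2$ by $C/n$, $C\|v\|^2$ and $Cn\|A\|^2$, respectively.

It remains to bound the variance of $X(O,g)=\langle Q^f_{ab}\rangle$. By \eqref{eq:dA} and Cauchy--Schwarz, with $\Cov$ the Gibbs covariance,
\begin{align*}
|v^\top\nabla_gX|&=\sqrt s\,\big|\Cov\big(Q^f_{ab},v^\top(\sigma^1+\sigma^2)\big)\big|\leq C\|v\|/\sqrt n,\\
|\partial_AX|&\leq\|[A,f(J)]\|+t\,\big|\Cov(Q^f_{ab},\zeta_1+\zeta_2)\big|\leq C\|A\|_{\rm F}.
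\end{align*}
Thus the variances of $X$ over $g$ alone and over $O$ alone are at most $C/n$, by (II) and (III). Then $\Var X\leq C/n$ by (I).
\end{proof}

\section{The mean energy}\label{sec:energy}

Fix $(t,s)$ and write $q=q(t,s)$, $\chi=1-q>0$ and $z=t\chi$. Let $y$ and $k$ be the functions \eqref{eq:yk} for this value of $z$. The goal of this section is the following formula.

\begin{lemma}\label{lem:energy}
We have $n^{-1}\E\langle\sigma^\top J\sigma\rangle=R(z)+qzR'(z)+\cO(\eps)$.
\end{lemma}

\subsection{Derivation of the Ward identities}

Define two positive measures on $[0,1]$ by
\[\nu(f)=\frac1n\E\Tr f(J)\Sigma,\qquad \rho(f)=\frac1n\E\,m^\top f(J)m.\]
Their total masses are $\chi$ and $q$, and
\begin{equation}\label{eq:means}
\E\langle Q^f_{ab}\rangle=\rho(f)+\mathbf 1\{a=b\}\,\nu(f).
\end{equation}

\begin{lemma}\label{lem:ward}
If $f$ is 1-Lipschitz on $[0,1]$ and $|f|\leq1$, then
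\begin{align}
\nu\big((1-zy)f\big)+t\nu(y)\nu(f)&=\chi\mu(f)+\cO(\eps),\label{eq:W1}\\
\rho\big((1-zy)f\big)+t\nu(y)\rho(f)+t\rho(y)\nu(f)&=q\mu(f)+tq\,\nu(yf)+\cO(\eps).\label{eq:W2}
\end{align}
\end{lemma}

\begin{proof}
Let $A$ range over the matrices $e_ie_j^\top-e_je_i^\top$ with $i<j$. Expanding in coordinates shows that, for symmetric $K$ and vectors $u,v,u',v'$,
\begin{align}
\sum_AAKA&=K-(\Tr K)I,\label{eq:sum1}\\
\sum_A(u^\top Av)(u'^\top Av')&=(u^\top u')(v^\top v')-(u^\top v')(v^\top u').\label{eq:sum2}
\end{align}
Applying \eqref{eq:sum1} to $I$ and to $K$ gives $\sum_AA[A,K]=(\Tr K)I-nK$.

Fix $b\in\{1,2\}$, and set $K=f(J)$ and $U_A=(\sigma^1)^\top AK\sigma^b$. The two summation formulas give
\[\frac1{n^2}\sum_A\partial_AU_A=\mu_{D,n}(f)\,Q_{1b}-Q^f_{1b},\qquad
\frac1{n^2}\sum_AU_A\zeta_\ell=Q_{1\ell}Q^{xf}_{b\ell}-Q^x_{1\ell}Q^f_{b\ell}=:T_\ell,\]
where $x$ denotes the identity function. The quantity $T_\ell$ is unchanged when a constant is subtracted from $x$, so we may replace $x$ by $y$ in it. By invariance of Haar measure, $\E\,\partial_A\langle U_A\rangle=0$. Summing \eqref{eq:dA} over $A$, we obtain the exact identity
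\begin{equation}\label{eq:exact}
\E\langle Q^f_{1b}\rangle-\mu_{D,n}(f)\,\E\langle Q_{1b}\rangle=t\,\E\langle T_1+T_2-2T_3\rangle.
\end{equation}

On the left side, $|\mu_{D,n}(f)-\mu(f)|\leq\eps$. On the right side, Lemma \ref{lem:conc} and Cauchy--Schwarz let us replace each overlap by its mean \eqref{eq:means}, with error $\cO(1/n)$. Set
\[\alpha=q\rho(yf)-\rho(y)\rho(f),\qquad \alpha_1=\chi\rho(yf)-\nu(y)\rho(f),\qquad \alpha_2=q\nu(yf)-\rho(y)\nu(f).\]
For $b=2$, the replacement turns $T_1,T_2,T_3$ into $\alpha+\alpha_1$, $\alpha+\alpha_2$ and $\alpha$. Hence
\[\rho(f)-q\mu(f)=t(\alpha_1+\alpha_2)+\cO(\eps),\]
which is \eqref{eq:W2}. For $b=1$, it turns $T_1$ into $\alpha+\alpha_1+\alpha_2+\chi\nu(yf)-\nu(y)\nu(f)$, and both $T_2$ and $T_3$ into $\alpha$. Hence
\[\rho(f)+\nu(f)-\mu(f)=t\big(\alpha_1+\alpha_2+\chi\nu(yf)-\nu(y)\nu(f)\big)+\cO(\eps).\]
Subtracting the previous equation gives \eqref{eq:W1}.
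\end{proof}

\subsection{Analysis of the Ward identities}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
The functions $yk$, $yk^2$ and $y^2k^2$ have supremum norms and Lipschitz constants at most $C$, so by linearity Lemma \ref{lem:ward} applies to them. Recall that $(1-zy)k=1$ and $\mu(yk)=0$.

Taking $f=yk$ in \eqref{eq:W1} gives $\nu(y)\,[1+t\nu(yk)]=\cO(\eps)$. Since $\nu$ has mass $\chi$, the bracket equals $\nu(1+zyk)/\chi=\nu(k)/\chi\geq1/2$. Therefore
\begin{equation}\label{eq:nuy}
\nu(y)=\cO(\eps).
\end{equation}
Next take $f=yk^2$ and $f=y^2k^2$ in \eqref{eq:W1}. By \eqref{eq:nuy},
\[\nu(yk)=\chi\mu(yk^2)+\cO(\eps),\qquad \nu(y^2k)=\chi\mu(y^2k^2)+\cO(\eps).\]
Finally, $f=yk$ in \eqref{eq:W2} gives $\rho(y)\,[1+t\nu(yk)]=tq\,\nu(y^2k)+\cO(\eps)$, and so
\[\rho(y)\,[1+z\mu(yk^2)]=qz\,\mu(y^2k^2)+\cO(\eps).\]
Because $\mu(k)=1$ and $k+zyk^2=k^2$, this bracket equals $\mu(k^2)\geq1/4$. Then \eqref{eq:Rid} yields $\rho(y)=qzR'(z)+\cO(\eps)$. The lemma follows, since
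\[n^{-1}\E\langle\sigma^\top J\sigma\rangle=\nu(x)+\rho(x)=R(z)+\nu(y)+\rho(y).\qedhere\]
\end{proof}

\section{The mean free energy}\label{sec:HJ}

In this section we prove a finite-$n$ version of the theorem.

\begin{lemma}\label{lem:main}
Assume \eqref{eq:standing}. Let $q_*\in[0,1)$ be any solution of \eqref{eq:fixed}, and define $\Psi_\RS$ from it by \eqref{eq:RS}. Then
\[|F(\beta,0)-\Psi_\RS|\leq C\eps,\qquad (q(\beta,0)-q_*)^2\leq C\eps.\]
\end{lemma}

In particular, if $0\preceq D\preceq I$ and the formula is evaluated at the empirical laws $\mu_{D,n}$ and $\mu_{H,n}$, then both bounds are $C/n$.

\subsection{Derivation of the Hamilton--Jacobi equation}

For $t\in[0,\beta]$ and $p\in[0,1]$, define
\[\Phi(t,p)=\frac{tp}2R(t(1-p))+\frac12\int_0^{t(1-p)}R(z)\,dz,\qquad \cE(t,p)=\partial_t\Phi(t,p).\]
Differentiating,
\begin{equation}\label{eq:Phi}
\cE(t,p)=\frac12R(t(1-p))+\frac{tp(1-p)}2R'(t(1-p)),\qquad \partial_p\Phi(t,p)=-\frac{t^2p}2R'(t(1-p)).
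\end{equation}
Proposition \ref{prop:R} shows that $|\partial_p^2\cE|\leq C$. In this notation, \eqref{eq:RS} reads
\begin{equation}\label{eq:RS2}
\Psi_\RS=\E[\log2\cosh(\sH+\sigma_*\sG)]+\Phi(\beta,q_*)-\frac{1-q_*}2\sigma_*^2.
\end{equation}

\begin{lemma}\label{lem:HJ}
The function $F$ is continuously differentiable on $[0,\beta]\times[0,3]$. With $q=q(t,s)$,
\[\partial_tF=\cE(t,q)+\cO(\eps),\qquad \partial_sF=\frac{1-q}2,\qquad |\partial_sq|\leq C.\]
\end{lemma}

\begin{proof}
We have $\partial_tF=\E\langle\sigma^\top J\sigma\rangle/(2n)$, so the first formula is Lemma \ref{lem:energy}. For the others we use the heat equation $\partial_s\E\,\Theta(h+\sqrt s\,g)=\frac12\E\,\Delta\Theta(h+\sqrt s\,g)$, valid for smooth $\Theta$ with bounded derivatives. Regard $\log Z_{t,s}$ and $m$ as functions of the total field. Then $\nabla\log Z_{t,s}=m$, $\nabla m=\Sigma$ and $\Delta\log Z_{t,s}=n-\|m\|^2$, which gives the formula for $\partial_sF$. Both partial derivatives of $F$ are continuous by dominated convergence. Moreover $\Delta m=\nabla(n-\|m\|^2)=-2\Sigma m$, so
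\[\partial_sq=\frac1{2n}\E\,\Delta\|m\|^2=\frac1n\E\big[\Tr\Sigma^2-2m^\top\Sigma m\big].\]
This is bounded, because $\|m\|^2\leq n$ and $\|\Sigma\|\leq C$ by Proposition \ref{prop:var}.
\end{proof}

\subsection{Analysis of the Hamilton--Jacobi equation}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Consider the characteristic
\[s(t)=\sigma_*^2+2\partial_p\Phi(t,q_*)=\sigma_*^2-q_*t^2R'(t(1-q_*)),\qquad s'(t)=2\partial_p\cE(t,q_*).\]
By Proposition \ref{prop:R} and \eqref{eq:fixed}, it is nonincreasing, from $s(0)=\sigma_*^2\leq1$ to $s(\beta)=0$. For $t\in[0,\beta]$ and $\eta\in[0,2]$ we may thus define
\[\varphi(t,\eta)=F(t,s(t)+\eta)-\Phi(t,q_*)-\frac{1-q_*}2\big(s(t)+\eta\big),\qquad u(t,\eta)=q(t,s(t)+\eta)-q_*.\]
Lemma \ref{lem:HJ} and Taylor's theorem give
\begin{gather}
\partial_\eta\varphi=-u/2,\qquad |\partial_\eta u|\leq C,\label{eq:deta}\\
\partial_t\varphi=\cE(t,q_*+u)-\cE(t,q_*)-u\,\partial_p\cE(t,q_*)+\cO(\eps)=\cO(u^2+\eps).\label{eq:dt}
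\end{gather}
At $t=0$ the spins are independent. Since $\log2\cosh$ and $\tanh^2$ are 1-Lipschitz, \eqref{eq:fixed} and \eqref{eq:standing} imply
\begin{equation}\label{eq:initial}
\big|F(0,\sigma_*^2)-\E[\log2\cosh(\sH+\sigma_*\sG)]\big|\leq\eps,\qquad |u(0,0)|\leq\eps.
\end{equation}

Set $V(t)=\eps+\int_0^tu(\tau,0)^2\,d\tau\in[\eps,2]$. We estimate the double difference
\[\varphi(t,\eta)-\varphi(t,0)-\varphi(0,\eta)+\varphi(0,0)\]
in two ways. Integrating in $\eta$ and using \eqref{eq:deta}, it equals $-\frac\eta2[u(t,0)-u(0,0)]+\cO(\eta^2)$. Integrating in $t$ and using \eqref{eq:dt} together with $u(\tau,\eta)^2\leq2u(\tau,0)^2+C\eta^2$, it is $\cO(V(t)+\eta^2)$. Hence
\[\eta\,|u(t,0)-u(0,0)|\leq C\big(V(t)+\eta^2\big).\]
Choose $\eta=\sqrt{V(t)}$. As $u(0,0)^2\leq\eps\leq V(t)$, we get
\[V'(t)=u(t,0)^2\leq CV(t).\]
Gr\"onwall's inequality gives $V(\beta)\leq C\eps$, and then $u(\beta,0)^2\leq C\eps$, which is the second claim. For the first claim, \eqref{eq:RS2}, \eqref{eq:initial} and \eqref{eq:dt} yield
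\[F(\beta,0)-\Psi_\RS=\varphi(\beta,0)-\varphi(0,0)+\cO(\eps)=\cO(V(\beta))=\cO(\eps).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:unique} and Theorem \ref{thm:main}]
By Proposition \ref{prop:R}, the map
\[p\mapsto\E\Big[\tanh\Big(\sH+\sqrt{\beta^2pR'(\beta(1-p))}\,\sG\Big)^2\Big]\]
is continuous from $[0,1]$ to $[0,1)$. So \eqref{eq:fixed} has a solution $q_*\in[0,1)$.

The empirical eigenvalue distribution of the truncated matrix $\hat D$ is supported in $[0,1]$ and converges weakly to $\mu_D$, hence also in $W_1$. Thus $\hat D$ satisfies \eqref{eq:standing} for large $n$, with $\eps\to0$. Apply Lemma \ref{lem:main} to $\hat D$. Every solution $q_*$ is the limit of the same sequence $q(\beta,0)$, which proves Proposition \ref{prop:unique}. Also $\cF(\hat D)\to\Psi_\RS$, so Proposition \ref{prop:trunc} shows that $n^{-1}\E\log Z\to\Psi_\RS$ for the original matrix $D$.

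Finally, $|\partial_A\,n^{-1}\log Z|\leq\beta\max_\sigma|\sigma^\top AJ\sigma|/n\leq\beta\|D\|\|A\|_{\rm F}$, and $\|D\|$ is bounded in $n$. By (III), the probabilities $\Prob[|\log Z-\E\log Z|\geq n\delta]$ are summable in $n$ for each $\delta>0$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Proposition \ref{prop:trunc}]
As a function of $(d_1,\ldots,d_n)$, $\cF$ is convex, and it is symmetric by invariance of Haar measure. Since $\|O\sigma\|^2=n$, we also have $\cF(D')\leq\cF(D'')+\beta c/2$ whenever $D'\preceq D''+cI$. As $\max_id_i\to1$, this gives $\cF(D)\leq\cF(\hat D)+o(1)$.

For the reverse bound, fix $\delta>0$ and let $\cI=\{i:d_i<\delta\}$. Because $0$ lies in the support of $\mu_D$, we have $\liminf|\cI|/n>0$. Only $o(n)$ eigenvalues lie below $-\delta/2$, and they are bounded. So the average of $d_i$ over $\cI$ is at least $-\delta$ for large $n$. Let $D'$ be obtained from $D$ by replacing each $d_i$, $i\in\cI$, by this average. Convexity and symmetry give $\cF(D')\leq\cF(D)$. Moreover $\hat D\preceq D'+2\delta I$. Hence $\cF(\hat D)\leq\cF(D)+\beta\delta$ for large $n$, and $\delta$ is arbitrary.
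\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
For $(z,r)\in[0,\beta]\times[0,1]$, let
\[\Gamma(z,r)=\int\frac{x-r}{1-z(x-r)}\,\mu(dx).\]
The denominator lies in $[1-\beta,2]$. So $\Gamma$ is smooth in a neighborhood of this rectangle, and on the rectangle its derivatives up to order three are bounded by $C$. We have $\Gamma(z,0)\geq0\geq\Gamma(z,1)$ and
\[\partial_r\Gamma=-\int\frac{\mu(dx)}{(1-z(x-r))^2}\leq-\frac14,\qquad \partial_z\Gamma=\int\frac{(x-r)^2\,\mu(dx)}{(1-z(x-r))^2}.\]
Thus $\Gamma(z,\cdot)$ has a unique zero $r(z)\in[0,1]$. By the implicit function theorem, $r(z)$ is smooth, its first three derivatives are bounded by $C$, and $r'=-\partial_z\Gamma/\partial_r\Gamma$. For $z>0$ we have $r+1/z>1$ and $G(r+1/z)=z(1+z\Gamma(z,r))$. Therefore $r(z)=R(z)$. The bounds on $y,k$ and the identities \eqref{eq:Rid} follow, using $k=1+zyk$.

For the monotonicity, put $\lambda=G^{-1}(z)$ and $G_j=\int(\lambda-x)^{-j}\mu(dx)$. Then $z^2R'(z)=1-G_1^2/G_2$. By Cauchy--Schwarz,
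\[\partial_\lambda\frac{G_1^2}{G_2}=\frac{2G_1(G_1G_3-G_2^2)}{G_2^2}\geq0.\]
Since $\lambda$ is decreasing in $z$, the function $z^2R'(z)$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $U$ be a polynomial on $\R^N$ that is affine in each coordinate, with $\|\nabla U\|\leq L$ on $[-1,1]^N$. We show that $\Var U(\sigma)\leq L^2/(1-\beta)$. Given $\sigma$, draw $\xi\sim\cN(M^{1/2}\sigma,I)$. The joint density of $(\sigma,\xi)$ is proportional to
\[\exp\Big(-\frac12\|\xi\|^2+(\theta+M^{1/2}\xi)^\top\sigma\Big).\]
Given $\xi$, the spins are therefore independent, with mean vector $\bar\sigma=\tanh(\theta+M^{1/2}\xi)$ taken coordinatewise. Let $S=\diag(1-\bar\sigma_i^2)$, so that $0\preceq S\preceq I$. By (I),
\[\Var(U\mid\xi)\leq\sum_iS_{ii}\,\E[(\partial_iU)^2\mid\xi]\leq L^2.\]
The conditional mean is $\E[U\mid\xi]=U(\bar\sigma)$. Its gradient in $\xi$ is $M^{1/2}S\,\nabla U(\bar\sigma)$, of squared norm at most $\beta L^2$. The marginal density of $\xi$ is $e^{-\psi}$, where $\nabla^2\psi=I-M^{1/2}SM^{1/2}\succeq(1-\beta)I$. By (II), $\Var\E[U\mid\xi]\leq\beta L^2/(1-\beta)$. Adding the two bounds proves the claim.

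Now take $U(x)=v^\top x$, for which $L=\|v\|$. For the quadratic form, take $U(x)=x^\top B_0x$, where $B_0$ is $B$ with its diagonal set to zero. Then $U(\sigma)=\sigma^\top B\sigma-\Tr B$ on $\{+1,-1\}^N$, and $\|B_0\|\leq2\|B\|$ allows $L=4\sqrt N\|B\|$.
\end{proof}

\end{document}
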